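\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\var}{{\mathrm{Var}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\mathbf 1}}

\title{Zhang's sandpile conjecture in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Zhang's sandpile model, random amounts of energy from an interval $[a,b]$ are added to a box in $\Z^d$, and a site that reaches a threshold shares all its energy among its neighbors. Zhang conjectured that in a large box the energy moves in `quasi-units' of a fixed size $q$, and that the stationary state is then that of the abelian sandpile model (ASM). Rigorous results on this conjecture have been confined to $d=1$.

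We treat every $d\geq2$, and find that the answer depends on the timing of the topplings. For the usual parallel update, and for sequential updates, the two halves of the conjecture contradict each other, for all $a$ and $b$. An exact sum rule shows that if energy moves in quasi-units, then the mean height is $d$ units. On the square lattice this gives $2$ instead of the abelian value $17/8$, in agreement with published simulations. If instead an unstable site topples before it receives anything more, then the conjecture is true for $\frac1{2d}\leq a<b\leq\frac1{2d-1}$: the stationary distribution converges to that of the ASM, scaled by $q=(a+b)/2$. We also determine the order of the fluctuations of the quasi-unit. In $d=1$ the parallel update is of both types.
\end{abstract}

\section{Introduction and main results}

Sandpile models were introduced by Bak, Tang and Wiesenfeld \cite{btw} as examples of self-organized criticality. Much of the rigorous theory concerns the abelian sandpile model (ASM), and rests on the group structure found by Dhar \cite{dhar}; see \cite{jarai} for a survey. Zhang \cite{zhang} proposed a variant with continuous heights, which has no such structure. Each site of a box in $\Z^d$ carries an energy in $[0,1)$. In every time step an amount, uniform on $[a,b]\subset[0,1]$, is added at a random site. A site with energy at least $1$ topples: it becomes empty, and sends a fraction $1/2d$ of its energy to each neighbor. We call these portions {\em packets}. Topplings continue until all energies are below $1$.

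In simulations, Zhang found the stationary energies concentrated near the multiples $0,q,\ldots,(2d-1)q$ of a `quasi-unit' $q$. He concluded that a large system should behave like the ASM, with a quasi-unit in the role of a grain. The conjecture thus consists of two statements, which we make precise in Section \ref{modelsection}:
\begin{itemize}
\item[(Z1)] in the infinite volume limit, a typical packet has size $q$;
\item[(Z2)] in this limit, the stationary configuration is locally $q$ times that of the ASM.
\end{itemize}

Fey, Meester, Quant and Redig \cite{fmqr} proved (Z2) for $d=1$ and $a\geq1/2$. They did not define the model for $d\geq2$, where the outcome of an avalanche depends on the order of the topplings. Fey, Liu and Meester \cite{flm} proved uniqueness of the stationary distribution in $d=1$ for all $a<b$, and studied stabilizability on $\Z^d$. Sadhu and Dhar \cite{sd} argued that the variance of the energy on a line of $N$ sites is of order $1/N$, and posed the two-dimensional case as an open problem. For $d\geq2$ we know only of numerical and heuristic work on the conjecture. L\"ubeck \cite{lubeck} found that the peaks become sharper as the system grows, but that their weights differ from the height probabilities of the ASM. Sadhu \cite[Section 7.6]{sadhu} argued that in two dimensions some topplings must produce amounts other than $q$.

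In this paper we study the model in all dimensions. A question arises for $d\geq2$ that is absent on the line: what happens if a site becomes unstable while another packet is on its way to it? Under the parallel update, or when sites topple one at a time, the site takes in that packet first. We call such rules {\em standard}. Alternatively the site topples first, as it does when an avalanche is computed by depth-first recursion. We call such rules {\em prompt}. Both classes use Zhang's toppling, and in $d=1$ both contain the model of \cite{fmqr}. We show that they give opposite answers.

Our first main result is in Section \ref{standardsection}. For every standard rule, all $a<b$ and all $d\geq2$, statements (Z1) and (Z2) cannot both hold (Theorem \ref{failure}). The proof is based on an exact sum rule (Theorem \ref{sumrule}). If $M_N$ is the size of a typical packet in a box of side $N$, and $\rho_N$ is a weighted spatial average of the stationary energy, then
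\[
\rho_N=d\,\frac{\expec M_N^2}{\expec M_N}+O\Big(\frac{\log N}{N^2}\Big).
\]
So (Z1) forces a mean height of exactly $d$ quasi-units. If moreover the peaks are sharp, then the heights are asymptotically the in-degrees of an acyclic orientation of the lattice, which is not so in the ASM. L\"ubeck's weights give mean heights between $2.013$ and $2.018$, against $17/8$ for the ASM.

Our second main result is in Section \ref{promptsection}. For every prompt rule, all $d\geq2$ and $\frac1{2d}\leq a<b\leq\frac1{2d-1}$, both (Z1) and (Z2) hold with $q=(a+b)/2$ (Theorems \ref{packets} and \ref{quasiunits}). For $d=1$ this condition on $a$ and $b$ is the one in \cite{fmqr}. The variance of a typical packet is $O(N^{-2}\log N)$ for $d=2$ and $O(N^{-2})$ for $d\geq3$, and these orders are attained. In Section \ref{generalsection} we obtain a local form of (Z1) for prompt rules and arbitrary $a<b$.

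Our result on standard rules refutes the conjecture as a whole. We do not decide whether the parallel update satisfies (Z1), and we do not rule out (Z2) taken by itself. The simulations in \cite{lubeck} suggest that it is (Z2) that fails.

Both main results come from one quadratic form. It is the energy pairing of chip-firing \cite{bs}, and its decrease under a toppling is the classical identity for a Gauss--Seidel step. Writing energies as linear combinations of past additions is an idea from \cite{fmqr}, and reading the coefficients as the law of a marked particle is an idea from \cite{sd}. We also use the spectral gap argument of Jerison, Levine and Pike \cite{jlp}.

\section{Model definition}
\label{modelsection}

Let $N\geq3$ be odd, and let $\Lambda=\{x\in\Z^d:\|x\|_\infty<N/2\}$, a box of $N^d$ sites. Fix $0\leq a<b\leq1$. The $(N,[a,b])$-model is a Markov chain $\eta(t)$ on $[0,1)^\Lambda$. Step $t$, which leads from $\eta(t-1)$ to $\eta(t)$, starts with the addition of an amount $U_t$, uniform on $[a,b]$, at a site $X_t$, uniform on $\Lambda$. A site with energy at least $1$ is {\em unstable}. The addition is followed by an {\em avalanche}, which is a sequence of moves of two kinds.
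\begin{itemize}
\item {\em Toppling.} An unstable site with energy $E$ becomes empty, and releases $2d$ packets of size $E/2d$, one addressed to each neighbor. Packets addressed to sites outside $\Lambda$ are discarded. The others are {\em in transit}.
\item {\em Delivery.} A packet in transit is added to the energy of the site to which it is addressed.
\end{itemize}
The avalanche ends when no move is possible. We write $m_\tau$ for the size of the packets released by a toppling $\tau$. Note that $m_\tau\geq1/2d$.

A {\em rule} selects the next move among the possible ones. The choice may depend on $X_t$, on the earlier moves of the avalanche, on the set of unstable sites, and on an auxiliary random variable $W_t$. It may not otherwise depend on the energies. The triples $(U_t,X_t,W_t)$ are i.i.d., with independent components. The rule may vary with $N$.

\begin{definition}
A rule is {\em standard} if no site topples while a packet addressed to it is in transit. A rule is {\em prompt} if no packet is delivered to an unstable site.
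\end{definition}

A sequential update, in which each toppling is followed by the delivery of its packets, is standard. The {\em parallel rule} works in rounds: all unstable sites topple, and then all packets are delivered. The sites that topple in one round have the same parity, so no two are neighbors, and this rule is standard too.

Its prompt counterpart is the {\em round rule}. In round $0$, site $X_t$ topples if it is unstable. In each later round, the packets released in the previous round are delivered one by one, and a site topples as soon as it is unstable. Another prompt rule is depth-first recursion, in which the consequences of one delivery are worked out before the next packet is delivered.

\begin{remark}
In $d=1$ the parallel rule is also prompt. A site that receives two packets in one round lies between two unstable sites. By the proof of \cite[Proposition 2.1]{fmqr} it is then empty, and each packet is smaller than $1$. So it is still stable when the second packet arrives.
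\end{remark}

We show in Proposition \ref{existence} that avalanches are finite and that stationary distributions exist. Let $\mu_N$ be any stationary distribution. We always work with the corresponding stationary process indexed by $t\in\Z$, and write $\eta=\eta(0)$ and $U=U_1$. Let $\mathcal T_t$ be the set of topplings in step $t$. The mean of a quantity $f(\tau)$ over a {\em typical toppling} is
\[
\hat\expec f=\frac{\expec\sum_{\tau\in\mathcal T_1}f(\tau)}{\expec|\mathcal T_1|}.
\]
We let $M_N$ be a random variable with the law of $m_\tau$ for a typical toppling.

The ASM is the chain $\xi(t)=a_{X_t}\xi(t-1)$ on $\{0,\ldots,2d-1\}^\Lambda$. Here $a_y$ adds a grain at $y$, and then lets sites with at least $2d$ grains send one grain to each neighbor, for as long as there are such sites. We denote its stationary distribution by $\nu_N$.

Let $\xi$ have law $\nu_N$, and let $Y$ be uniform on $\Lambda$ and independent of everything else. Functions on $\Lambda$ are extended by $0$ outside $\Lambda$. For a constant $q>0$ and $N\to\infty$, we consider the following statements.
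\begin{itemize}
\item[(Z0)] $q\leq\frac1{2d-1}$, and the distance from $\eta_Y$ to $\{0,q,\ldots,(2d-1)q\}$ tends to $0$ in probability.
\item[(Z1)] $\expec(M_N-q)^2\to0$.
\item[(Z2)] For every finite $B\subset\Z^d$ and every bounded Lipschitz function $f$ on $\R^B$,
\[
\expec f\big((\eta_{Y+x})_{x\in B}\big)-\expec f\big((q\xi_{Y+x})_{x\in B}\big)\to0.
\]
\end{itemize}
Statement (Z0) says that the peaks are sharp, without prescribing their weights. By {\em Zhang's conjecture} we mean that (Z1) and (Z2) hold for some $q$.

\section{Preliminaries and technicalities}

This section has three parts. We introduce the two functionals on which our proofs are based, we prove existence of stationary distributions, and we bound the time that a site of the ASM has to wait for a toppling. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $d$.

\subsection{Two functionals}

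Let $\Delta$ be the matrix on $\Lambda$ with $\Delta_{xx}=2d$, $\Delta_{xy}=-1$ for neighbors $x,y$, and zeros elsewhere. Its inverse $G$ is symmetric and has positive entries. Put
\[
g(x)=\sum_{y}G(x,y),\qquad \bar g=N^{-d}\sum_xg(x),\qquad \bar G=N^{-d}\sum_xG(x,x).
\]
Let $r(x)$ be the Euclidean distance from $x$ to $\Z^d\setminus\Lambda$. Let $\gamma_N$ be $N$, $\log N$ or $1$ according as $d=1$, $d=2$ or $d\geq3$. Since $2dG$ is the Green function of simple random walk killed outside $\Lambda$, standard estimates \cite{ll} give
\begin{equation}\label{green}
\frac{r(x)^2}{2d}\leq g(x)\leq N^2,\qquad \bar g\asymp N^2,\qquad \bar G\asymp\max_xG(x,x)\asymp\gamma_N.
\end{equation}

For $w\in\R^\Lambda$ we define
\[
L(w)=\langle g,w\rangle,\qquad H(w)=\tfrac12\langle w,Gw\rangle .
\]
Let $\delta_x$ be the indicator of $x$. From $G\Delta=I$ and $\Delta g\equiv1$ we obtain
\begin{align}
L(w+u\delta_x)-L(w)&=ug(x), & H(w+u\delta_x)-H(w)&=u\,(Gw)(x)+\tfrac12u^2G(x,x),\label{add}\\
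L(w-m\Delta\delta_x)-L(w)&=-m, & H(w-m\Delta\delta_x)-H(w)&=-m\,w(x)+dm^2.\label{top}
\end{align}

The {\em load} of a site is its energy plus the total size of the packets in transit to it. A delivery does not change the load $w$. A toppling $\tau$ at $x$ changes it into $w-m_\tau\Delta\delta_x$. Between avalanches, load and energy are equal.

\subsection{Existence of stationary distributions}

\begin{proposition}\label{existence}
For every rule the following hold.
\begin{enumerate}
\item The number of topplings in an avalanche is bounded by a constant depending on $N$ and $d$.
\item There is a stationary distribution.
\item In a stationary process, a.s.\ every site topples infinitely often in both directions of time. If $a>0$, then there is a constant $T_0=T_0(N,d,a)$ such that every site topples in any $T_0$ consecutive steps.
\end{enumerate}
\end{proposition}

\begin{proof}
After an addition the load satisfies $L(w)\leq2\sum_xg(x)$. Each toppling decreases $L$ by at least $1/2d$, and $L$ stays nonnegative. This proves (1).

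For (2), consider the chain on the compact space $[0,1]^\Lambda$ in which only sites with energy strictly above $1$ are unstable. Fix the initial configuration, $X_1$ and $W_1$. Along a given sequence of moves, the energy of a site that has just received something is an affine function of $U_1$ with positive slope. There are countably many sequences, so for almost every value of $U_1$ none of these energies equals $1$. For such a value, all nearby initial configurations produce the same moves, so the outcome is continuous at the given configuration. By dominated convergence the chain is Feller, and therefore it has a stationary distribution $\mu$. The same observation shows that, almost surely, $\eta_x(1)=1$ only if $\eta_x(0)=1$ and $X_1\neq x$. Hence $\mu(\eta_x=1)=0$, and under $\mu$ the modified chain agrees a.s.\ with the original one.

For (3), apply $G$ to the change of the load in steps $s+1,\ldots,t$. The sum of $m_\tau$ over the topplings at $x$ in these steps equals
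\[
\sum_{j=s+1}^tU_j\,G(x,X_j)+(G\eta(s))(x)-(G\eta(t))(x)\ \geq\ \min_yG(x,y)\sum_{j=s+1}^tU_j-g(x).
\]
Both claims follow.
\end{proof}

\subsection{Waiting times in the abelian sandpile model}

We use the following facts about the ASM \cite{dhar,jarai}.
\begin{itemize}
\item[(A1)] The configuration $a_y\xi$, and the number $n_y(x;\xi)$ of topplings at $x$ that lead to it, do not depend on the order of the topplings.
\item[(A2)] The stationary distribution $\nu_N$ is unique, and is uniform on the set of recurrent configurations. Each $a_y$ permutes this set, and each coset of $\Delta\Z^\Lambda$ in $\Z^\Lambda$ contains exactly one of its elements.
\item[(A3)] A recurrent configuration stays recurrent if some of its heights are raised to $2d-1$.
\end{itemize}
Raising all heights in a set $B\subset\Lambda$ to $2d-1$ is at most $(2d)^{|B|}$-to-one. So (A2) and (A3) give
\begin{equation}\label{full}
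\nu_N(\xi_x=2d-1\mbox{ for all }x\in B)\geq(2d)^{-|B|}.
\end{equation}
Since energies are below $1$, it follows in particular that (Z2) implies (Z0).

The next lemma is a form of the spectral gap bound in \cite{jlp}. We include the short proof.

\begin{lemma}\label{poincare}
Let $\xi$ have law $\nu_N$. For every real function $F$,
\[
\var\,F(\xi)\leq d^2\sum_{y\in\Lambda}\expec\big(F(a_y\xi)-F(\xi)\big)^2 .
\]
\end{lemma}

\begin{proof}
By (A2), the characters of $\Z^\Lambda/\Delta\Z^\Lambda$ form an orthonormal basis of $L^2(\nu_N)$. They are the functions $\chi_h(\xi)=e^{2\pi i\langle h,\xi\rangle}$ with $h\in(-\frac12,\frac12]^\Lambda$ and $\Delta h\in\Z^\Lambda$, and they satisfy $\chi_h(a_y\xi)=e^{2\pi ih(y)}\chi_h(\xi)$. If $h\neq0$, then $1\leq\|\Delta h\|_\infty\leq4d\|h\|_\infty$. So for some $y$ we have $|e^{2\pi ih(y)}-1|\geq4|h(y)|\geq1/d$. Now expand $F$ in this basis and use Parseval's identity.
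\end{proof}

\begin{lemma}\label{waiting}
Let $1\leq T\leq N^d$ and $\epsilon=T/N^d$. In the stationary ASM, for every $x\in\Lambda$,
\[
\prob(x\mbox{ does not topple in steps }1,\ldots,T)\leq\frac{(2d+1)^2N}{\epsilon^2g(x)}.
\]
\end{lemma}

In words, a site far from the boundary topples long before the time $N^d$ at which it can expect an addition of its own.

\begin{proof}
We first show that $n_y(x;\xi)\leq N$. The function $f(z)=N-|z_1-y_1|$ is nonnegative on $\Lambda$ and on the sites adjacent to $\Lambda$. Its restriction to $\Lambda$ therefore satisfies $\Delta f\geq\delta_y$. Suppose that at some moment of the avalanche each site $z'$ has toppled at most $f(z')$ times, and $z$ has toppled exactly $f(z)$ times. Then the height of $z$ is at most $(\xi+\delta_y-\Delta f)(z)\leq2d-1$, so $z$ cannot be the next site to topple. Hence $n_y(x;\xi)\leq f(x)\leq N$.

Put $F(\xi)=(G\xi)(x)$. Then
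\[
F(a_y\xi)-F(\xi)=G(x,y)-n_y(x;\xi).
\]
By (A2) the left-hand side has mean zero. This is Dhar's formula $\expec n_y(x;\xi)=G(x,y)$, and it shows that $G(x,y)\leq N$. The second moment of the left-hand side is $\var\,n_y(x;\xi)\leq NG(x,y)$. Lemma \ref{poincare} now gives $\var\,F(\xi)\leq d^2Ng(x)$.

The number of topplings at $x$ in steps $1,\ldots,T$ is
\[
\sum_{t=1}^TG(x,X_t)+F(\xi(0))-F(\xi(T)).
\]
Its mean is $\epsilon g(x)$. The sum has variance at most $TN^{-d}\sum_yG(x,y)^2\leq Ng(x)$. So the standard deviation of the whole expression is at most $(2d+1)\sqrt{Ng(x)}$, and we conclude by Chebyshev's inequality.
\end{proof}

\section{The $(N,[a,b])$-model with a standard rule}
\label{standardsection}

In this section the rule is standard, $0\leq a<b\leq1$ are arbitrary, and $\mu_N$ is any stationary distribution.

\subsection{A sum rule}

We measure the mean energy by
\[
\rho_N=\frac{\sum_xg(x)\,\expec\eta_x}{\sum_xg(x)}.
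\]
By \eqref{green}, the weights are comparable to uniform weights away from the boundary.

\begin{theorem}\label{sumrule}
For every standard rule, and for all $d$ and $N$,
\begin{equation}\label{sumeq}
\rho_N=d\,\frac{\expec M_N^2}{\expec M_N}-\frac{\expec U^2}{2\,\expec U}\cdot\frac{\bar G}{\bar g}.
\end{equation}
The last term is $O(\gamma_N/N^2)$.
\end{theorem}

In words, the mean energy at rest is asymptotically half the size-biased mean energy of a toppling site. The left-hand side concerns a typical time, and the right-hand side a typical toppling.

\begin{proof}
We follow $L$ and $H$ of the load through step $1$. Both have mean change zero by stationarity. For $L$, \eqref{add} and \eqref{top} give
\begin{equation}\label{first}
\expec\sum_{\tau\in\mathcal T_1}m_\tau=\bar g\,\expec U ,
\end{equation}
which holds for any rule. Under a standard rule the load of a toppling site is its energy $2dm_\tau$, so by \eqref{top} the toppling decreases $H$ by exactly $dm_\tau^2$. Since $\expec(G\eta)(X_1)=N^{-d}\,\expec\langle g,\eta\rangle=\bar g\rho_N$, we find from \eqref{add} that
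\[
d\,\expec\sum_{\tau\in\mathcal T_1}m_\tau^2=\bar g\rho_N\,\expec U+\tfrac12\bar G\,\expec U^2 .
\]
Dividing by \eqref{first} gives \eqref{sumeq}. The bound on the last term follows from \eqref{green} and $U\leq1$.
\end{proof}

\subsection{Failure of Zhang's conjecture}

By Proposition \ref{existence}, each site has a last toppling before time $0$. Direct each edge inside $\Lambda$ away from the endpoint that toppled more recently. This orientation is acyclic. Let $\kappa_x$ be the in-degree of $x$, that is, the number of neighbors that have toppled since $x$ last did.

\begin{theorem}\label{failure}
Let $d\geq2$ and $0\leq a<b\leq1$, and let the rules be standard. Suppose that {\em (Z1)} holds for some $q$. Then, with the same $q$,
\begin{enumerate}
\item $\rho_N\to dq$;
\item if {\em (Z0)} holds, then $\expec|\eta_Y-q\kappa_Y|\to0$, and in particular $\expec\eta_Y\to dq$;
\item {\em (Z2)} does not hold.
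\end{enumerate}
Hence Zhang's conjecture is false for standard rules in every dimension $d\geq2$.
\end{theorem}

In-degrees of acyclic orientations are familiar from the ASM, where they describe the minimal recurrent configurations \cite{bct}. So if quasi-units emerge under a standard rule, the pile holds as few of them as recurrence allows.

\begin{proof}
Part (1) follows from Theorem \ref{sumrule}.

For part (2), we show that $\eta$ is asymptotically at least $q\kappa$, and then that the two have the same mean. Each neighbor counted in $\kappa_x$ has sent a packet that is still at $x$. Hence
\[
\kappa_x\leq2d\,\eta_x<2d .
\]
Let $0<\epsilon<\frac1{2d(2d-1)}$, and suppose that $|\eta_x-jq|<\epsilon$ with $j\in\{0,\ldots,2d-1\}$. We claim that $\kappa_x\leq j$. This is clear for $j=2d-1$. For $j\leq2d-2$ we use $q\leq\frac1{2d-1}$ to get
\[
\kappa_x<2d(jq+\epsilon)\leq j+\frac{j+1}{2d-1}\leq j+1 .
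\]
Thus $q\kappa_x-\eta_x<\epsilon$ at such a site. Also $|q\kappa_x-\eta_x|\leq1$ at every site. So (Z0) gives
\begin{equation}\label{oneside}
\expec(q\kappa_Y-\eta_Y)^+\to0 .
\end{equation}

Next, we split the sum $\sum_xg(x)(\kappa_x-d)$ over the edges $\{x,y\}$ with at least one endpoint in $\Lambda$. Each such edge contributes $\pm\frac12(g(x)-g(y))$. There are at most $2dN^d$ of these edges, and the sum of $(g(x)-g(y))^2$ over them is $\langle g,\Delta g\rangle=N^d\bar g$. By the Cauchy--Schwarz inequality,
\[
\frac{\big|\sum_xg(x)(\kappa_x-d)\big|}{\sum_xg(x)}\leq\frac12\sqrt{\frac{2d}{\bar g}}=O(1/N).
\]
Together with part (1), this shows that $\expec[g(Y)(\eta_Y-q\kappa_Y)]/\bar g\to0$. Since $g/\bar g\leq C$ and $|v|=v+2(-v)^+$, we conclude from \eqref{oneside} that
\[
\expec\big[g(Y)\,|\eta_Y-q\kappa_Y|\big]/\bar g\to0 .
\]
For $\delta>0$ we have $g(Y)/\bar g\geq\delta^2/C$ unless $r(Y)<\delta N$, which has probability at most $C\delta$. Therefore $\expec|\eta_Y-q\kappa_Y|\to0$. Finally, $\sum_x\kappa_x$ is the number of edges inside $\Lambda$, so $\expec\kappa_Y\to d$.

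For part (3), suppose that (Z2) holds. Then so does (Z0), and part (2) applies. Let $B=\{0,e_1,e_2,e_1+e_2\}$ be a unit square, and define on $\R^B$
\[
f(v)=\min\Big\{q,\ \big(\min_{x\in B}v_x-(2d-2)q\big)^+\Big\}.
\]
In any unit square in $\Lambda$, the site that toppled most recently has $\kappa_x\leq2d-2$. So $f$ vanishes on every translate of $q\kappa$, and part (2) gives $\expec f((\eta_{Y+x})_{x\in B})\to0$. On the other hand, by \eqref{full},
\[
\expec f\big((q\xi_{Y+x})_{x\in B}\big)\geq q(2d)^{-4}\,\prob(Y+B\subset\Lambda),
\]
which is bounded away from $0$. This contradicts (Z2).
\end{proof}

\begin{remark}
The conjecture cannot be saved by asking, instead of (Z1), that the first packet released by $Y$ after time $0$ be close to $q$. Under (Z2), a positive fraction of the unit squares have all four energies close to $(2d-1)q$. The last of the four sites to topple has by then received at least two packets. Its own packets therefore have size at least $q+\frac1{2d}(\frac1d-q)-o(1)$, and $q\leq\frac1{2d-1}<\frac1d$. This is in the spirit of the objection in \cite[Section 7.6]{sadhu}.
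\end{remark}

\subsection{The parallel rule and simulations}

For the parallel rule, (Z1) is equivalent to convergence of $M_N$ to $q$ in probability. This follows from the next bound, which shows that $M_N\leq1+1/2d$.

\begin{proposition}
Under the parallel rule, no energy ever exceeds $2d+1$.
\end{proposition}

\begin{proof}
Let $E_k$ be the configuration after $k$ rounds of an avalanche. Write $E_k=u_k+s_k$, with $u_k=E_k\ind_{E_k\geq1}$ and $s_k=E_k\ind_{E_k<1}$. For $x\in\Lambda$ and a neighbor $y\in\Z^d$, put $Q_k(y,x)=u_k(y)+s_k(x)$. Then $E_{k+1}(x)$ is the average of $Q_k(y,x)$ over the $2d$ neighbors $y$. So it suffices to prove $Q_k\leq2d+1$, which we do by induction. We have $Q_0<3$.

Consider $Q_{k+1}(x,z)$. If $x$ is not unstable in $E_{k+1}$, then $Q_{k+1}(x,z)<1$. Otherwise, by parity, $z$ receives nothing in this round, so $E_{k+1}(z)=s_k(z)$. If $z$ is unstable in $E_k$, then $Q_{k+1}(x,z)=E_{k+1}(x)\leq2d+1$. If $z$ is stable in $E_k$, then $Q_k(z,x)<1$, so that
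\[
E_{k+1}(x)\leq\frac{1+(2d-1)(2d+1)}{2d}=2d ,
\]
and again $Q_{k+1}(x,z)\leq2d+1$.
\end{proof}

Theorem \ref{failure} predicts that the limiting weights $f_j$ of the peaks satisfy $\sum_jjf_j=d$. The table shows the weights that L\"ubeck \cite[Table I]{lubeck} extrapolated from simulations in $d=2$, with additions of a fixed size. We have added the last column. The exact value for the ASM is $17/8$ \cite{ppr,kw}.
\begin{center}
\begin{tabular}{l|cccc|c}
 & $f_0$ & $f_1$ & $f_2$ & $f_3$ & $\sum_jjf_j$\\ \hline
Zhang, additions $\to0$ & 0.077 & 0.197 & 0.365 & 0.362 & 2.013\\
Zhang, additions $1/128$ & 0.076 & 0.196 & 0.362 & 0.366 & 2.018\\
Zhang, additions $1/8$ & 0.076 & 0.194 & 0.366 & 0.364 & 2.018\\
Zhang, additions $1$ & 0.077 & 0.195 & 0.364 & 0.364 & 2.015\\ \hline
ASM & 0.074 & 0.174 & 0.306 & 0.446 & 2.124
\end{tabular}
\end{center}
All four values for Zhang's model are within one percent of $2$.

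\section{Prompt rules with $\frac1{2d}\leq a<b\leq\frac1{2d-1}$}
\label{promptsection}

Throughout this section the rule is prompt and $\frac1{2d}\leq a<b\leq\frac1{2d-1}$. We put $q=\expec U=(a+b)/2$ and $\sigma^2=\var\,U$.

\subsection{Uniqueness of the stationary distribution}

\begin{theorem}\label{unique}
The stationary distribution $\mu_N$ is unique. In the stationary process, $\xi_x(t)=\lfloor2d\,\eta_x(t)\rfloor$ defines a stationary ASM. It has the same addition sites as Zhang's model, and the same number of topplings at each site in each avalanche.
\end{theorem}

We prove this with two lemmas, which apply to any stationary process. An {\em item} is an addition or a packet, and $|p|$ denotes the size of item $p$. An item that has arrived at a site is {\em at rest} there until that site topples. We say that this toppling {\em merges} the item. Since every site has toppled before, its energy is the total size of the items at rest there.

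\begin{lemma}\label{counting}
Almost surely, a site is unstable if and only if it holds $2d$ items, and every toppling merges exactly $2d$ items. The number of items at $x$ at time $t$ is $\xi_x(t)$. We have $\xi(t)=a_{X_t}\xi(t-1)$, with the same toppling numbers in both models.
\end{lemma}

\begin{proof}
We claim that all items have size in $[\frac1{2d},\frac1{2d-1})$. This holds a.s.\ for additions, and the lower bound holds for packets. For the upper bound we use induction within an avalanche. Since the rule is prompt, a toppling site was stable before its latest item arrived. That item belongs to the current avalanche. So the new packets are smaller than $\frac1{2d}(1+\frac1{2d-1})=\frac1{2d-1}$.

It follows that $2d$ items make a site unstable, after which no more are delivered until it topples. For $1\leq j\leq2d-1$, the total size of $j$ items lies in $[\frac j{2d},\frac j{2d-1})\subset[\frac j{2d},\frac{j+1}{2d})$. This proves the first two sentences of the lemma.

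Now count at each site the items at rest there or in transit to it. Every toppling acts on these counts as a legal toppling of the ASM, and at the end of the avalanche the counts are below $2d$. The last sentence follows from (A1).
\end{proof}

Let $\mathcal H$ be the sigma-algebra generated by $(\xi(t),X_t,W_t)_{t\in\Z}$. By Lemma \ref{counting}, the rule can be carried out by counting items. So all moves after a time $t_0$ are determined by $\xi(t_0)$ and $(X_t,W_t)_{t>t_0}$. These variables are independent of $(U_t)_{t>t_0}$. Letting $t_0\to-\infty$, we see that
\begin{equation}\label{indep}
\mathcal H\mbox{ is independent of }(U_t)_{t\in\Z}.
\end{equation}

For $s\in\Z$, we define the {\em weight} $A_s(p)$ of an item $p$ as follows. The addition of step $s$ has weight $1$. All other additions, and all packets released before step $s$, have weight $0$. The packets released by a later toppling $\tau$ have weight $A_s(\tau)$, the average of the weights of the $2d$ items merged by $\tau$. The weights are $\mathcal H$-measurable.

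\begin{lemma}\label{representation}
Almost surely, every item $p$ satisfies
\begin{equation}\label{rep}
|p|=\sum_sA_s(p)\,U_s,\qquad\sum_sA_s(p)=1 .
\end{equation}
For fixed $s$, the total weight of the items at rest at time $t$ tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Condition on the whole process, and place a marked particle in an item $p'$. Whenever its item is merged, the particle moves into one of the $2d$ released packets, chosen uniformly. Let $P(p',p)$ be the probability that it visits $p$. If $p'$ is the addition of step $s$, then $P(p',p)=A_s(p)$.

The successive sites of the particle form a simple random walk, killed outside $\Lambda$. By Proposition \ref{existence} it jumps at least once in any $T_0$ steps. So it survives $kT_0$ steps with probability at most $\pi_k$, where $\pi_k\to0$ is deterministic. This proves the last claim.

Let $p$ be created after time $t_0$. Each toppling averages the sizes of the merged items, so by induction
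\[
|p|=\sum_{s>t_0}A_s(p)\,U_s+\sum_{p'}P(p',p)\,|p'| .
\]
Here $p'$ runs over the fewer than $2dN^d$ items at rest at time $t_0$, and all the coefficients together sum to $1$. As $t_0\to-\infty$, the bound by $\pi_k$ shows that $\sum_{p'}P(p',p)\to0$. This gives \eqref{rep}.
\end{proof}

\noindent{\it Proof of Theorem \ref{unique}.}
By Lemma \ref{counting}, $\xi(t)$ is a stationary ASM with the stated properties. By (A2) and \eqref{indep}, the law of $(\xi(t),X_t,W_t,U_t)_{t\in\Z}$ is the same for every stationary distribution. By \eqref{rep}, $\eta(0)$ is a fixed function of these variables.
\qed

\subsection{Emergence of quasi-units in the infinite volume limit}

The next two theorems establish (Z1) and (Z2), respectively.

\begin{theorem}\label{packets}
For every prompt rule and every $d\geq1$, we have $\expec M_N=q$ and
\[
\var\,M_N\leq\frac{\sigma^2}{2d}\cdot\frac{\bar G}{\bar g}.
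\]
For the round rule, $\var\,M_N$ is at least one third of this bound, so that $\var\,M_N\asymp\sigma^2\gamma_N/N^2$.
\end{theorem}

\begin{theorem}\label{quasiunits}
Let $d\geq2$, and let the rules be prompt. Let $\eta$ have law $\mu_N$, so that $\xi=\lfloor2d\eta\rfloor$ has law $\nu_N$. For every $\delta>0$ there is a constant $C_\delta=C_\delta(d)$ such that
\begin{equation}\label{pointwise}
\expec(\eta_x-q\xi_x)^2\leq C_\delta\,N^{-1/(6d+11)}\qquad\mbox{whenever }r(x)\geq\delta N .
\end{equation}
Consequently {\em (Z2)} holds, and Zhang's conjecture is true with $q=(a+b)/2$.
\end{theorem}

Athreya and J\'arai \cite{aj} proved that for $d\geq2$ the measures $\nu_N$ converge weakly to a measure $\nu$ on $\{0,\ldots,2d-1\}^{\Z^d}$. So \eqref{pointwise} shows that $\mu_N$ converges weakly to the image of $\nu$ under multiplication by $q$.

Both theorems rest on the following estimate, which says that a single addition is spread out quickly. It holds for every realization of the addition sites.

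\begin{lemma}\label{squares}
For every $s$, summing over the topplings of all steps,
\[
\sum_\tau A_s(\tau)^2\leq\frac{G(X_s,X_s)}{2d}.
\]
For the round rule, the sum is at least $G(X_s,X_s)/6d$.
\end{lemma}

\begin{proof}
Let $w(x)$ be the total weight of the items at rest at $x$ or in transit to $x$. Just after the addition of step $s$ we have $w=\delta_{X_s}$, so $H(w)=\frac12G(X_s,X_s)$. Deliveries and later additions do not change $w$. A toppling $\tau$ at $x$ changes $w$ into $w-A_s(\tau)\Delta\delta_x$. Just before it,
\[
w(x)=2dA_s(\tau)+\beta(\tau),
\]
where $\beta(\tau)\geq0$ is the weight in transit to $x$. By \eqref{top}, $H(w)$ decreases by $dA_s(\tau)^2+A_s(\tau)\beta(\tau)$. By Lemma \ref{representation}, $H(w)\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{exact}
\tfrac12G(X_s,X_s)=\sum_\tau\Big(dA_s(\tau)^2+A_s(\tau)\beta(\tau)\Big),
\end{equation}
which gives the upper bound.

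Now consider the round rule. A site starts a round with at most $2d-1$ items. If it receives at most $2d$ more, it topples at most once. By induction, in every round each site receives at most $2d$ packets and topples at most once. Sites that topple in the same round have the same parity. So when $\tau$ takes place at $x$, the packets in transit to $x$ were all released in the previous round, and there are at most $2d-1$ of them. They are the next items to arrive at $x$, so they are all merged by the next toppling $\tau'$ at $x$. Hence $\beta(\tau)\leq2dA_s(\tau')$. The map $\tau\mapsto\tau'$ is injective, so by the Cauchy--Schwarz inequality the right-hand side of \eqref{exact} is at most $3d\sum_\tau A_s(\tau)^2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{packets}.}
By \eqref{indep} and \eqref{rep}, every item $p$ satisfies
\begin{equation}\label{condvar}
\expec\big(|p|\ \big|\ \mathcal H\big)=q,\qquad\expec\big((|p|-q)^2\ \big|\ \mathcal H\big)=\sigma^2\sum_sA_s(p)^2 .
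\end{equation}
The first identity gives $\expec M_N=q$, and then \eqref{first} gives $\expec|\mathcal T_1|=\bar g$. By the second identity and stationarity,
\[
\expec\sum_{\tau\in\mathcal T_1}(m_\tau-q)^2
=\sigma^2\sum_{s\leq1}\expec\sum_{\tau\in\mathcal T_1}A_s(\tau)^2
=\sigma^2\,\expec\sum_{t\geq1}\sum_{\tau\in\mathcal T_t}A_1(\tau)^2 .
\]
Now apply Lemma \ref{squares}, note that $\expec G(X_1,X_1)=\bar G$, and divide by $\bar g$.
\qed

\medskip
Theorem \ref{packets} does not yet control the configuration at a fixed time, since the items then at rest need not be typical packets. We deal with this by showing that they have been through many topplings.

Fix $x\in\Lambda$ and integers $K,T\geq1$. Let $V$ be the set of sites of $\Lambda$ within graph distance $K$ of $x$. Divide the steps $-KT+1,\ldots,0$ into $K$ blocks of $T$ steps. Let $\mathcal E\in\mathcal H$ be the event that none of these steps has its addition in $V$, and that every site of $V$ topples in every block.

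\begin{lemma}\label{chain}
On $\mathcal E$, every item $p$ at rest at $x$ at time $0$ satisfies
\[
\sup_sA_s(p)^2\leq\frac{\max_yG(y,y)}{2dK}.
\]
\end{lemma}

\begin{proof}
Suppose that $A_s(p)>0$. We trace $p$ backwards, starting from $p_0=p$. If $p_i$ is a packet, let $\tau_i$ be the toppling that released it, and let $p_{i+1}$ be an item of largest weight among those merged by $\tau_i$. Then $A_s(p_{i+1})\geq A_s(\tau_i)=A_s(p_i)$. All these weights are positive, so the sequence ends, at some $p_\ell$, with the addition of step $s$. The topplings $\tau_0,\ldots,\tau_{\ell-1}$ are distinct. Hence Lemma \ref{squares} gives
\[
\ell\,A_s(p)^2\leq\frac{G(X_s,X_s)}{2d}.
\]

It remains to show that $\ell\geq K$. Suppose that $\ell<K$. Successive items $p_i$ come to rest at neighboring sites, so all of these sites are in $V$. In particular $X_s\in V$, and therefore $s\leq-KT$. At the start of each block, one of the items $p_i$ is then at rest in $V$. Its site topples during the block. So $i\geq1$, and the block contains $\tau_{i-1}$. Since there are $K$ blocks, $\ell\geq K$, a contradiction.
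\end{proof}

\noindent{\it Proof of Theorem \ref{quasiunits}.}
The difference $\eta_x-q\xi_x$ is the sum of $|p|-q$ over the at most $2d-1$ items at rest at $x$. By \eqref{rep} we have $\sum_sA_s(p)^2\leq\sup_sA_s(p)\leq1$. Also $(2d-1)\sigma\leq1$. So \eqref{condvar}, Lemma \ref{chain} and \eqref{green} give
\[
\expec(\eta_x-q\xi_x)^2\leq C\sqrt{\frac{\log N}{K}}+\prob(\mathcal E^c).
\]
We choose $T=\lceil N^{d-1/3}\rceil$ and $K=\lfloor N^{1/(3d+5)}\rfloor$. We may assume that $N$ is so large that $K\leq\delta N/2$. Then $g(y)\geq\delta^2N^2/8d$ for all $y\in V$.

The probability that one of the $KT$ additions falls in $V$ is at most $CK^{d+1}N^{-1/3}$. By Theorem \ref{unique} and Lemma \ref{waiting}, a given site of $V$ fails to topple in a given block with probability at most $C\delta^{-2}N^{-1/3}$. Summing over sites and blocks, we obtain
\[
\prob(\mathcal E^c)\leq C(1+\delta^{-2})K^{d+1}N^{-1/3}\leq C(1+\delta^{-2})N^{-2/(9d+15)} .
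\]
Both this bound and $\sqrt{(\log N)/K}$ are at most a constant times $N^{-1/(6d+11)}$, which proves \eqref{pointwise}.

Finally, $|\eta_x-q\xi_x|\leq1$ at all sites, and the fraction of sites with $r(x)<\delta N$ is at most $C\delta$. Hence $\expec|\eta_{Y+x}-q\xi_{Y+x}|\to0$ for each fixed $x\in\Z^d$, and (Z2) follows. Statement (Z1) holds by Theorem \ref{packets}.
\qed

\section{Prompt rules with general additions}
\label{generalsection}

For other values of $a$ and $b$, counting items no longer gives an exact ASM. We can still show that almost all topplings behave like topplings of the ASM, with respect to a local unit.

Consider a toppling $\tau$ under a prompt rule. Let $k_\tau$ be the number of packets that its site has received since its previous toppling. Since $2d$ packets make a site unstable, $k_\tau\leq2d$. Let $m_{\tau,1},\ldots,m_{\tau,k_\tau}$ be their sizes, and put $m_{\tau,i}=0$ for $k_\tau<i\leq2d$. Let $D_\tau$ be the total of the additions made at the site in the same period. Thus $2dm_\tau=\sum_im_{\tau,i}+D_\tau$.

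\begin{theorem}\label{local}
For every prompt rule, all $0\leq a<b\leq1$, all $d\geq1$ and every stationary distribution,
\[
\hat\expec D_\tau\leq\frac1{\bar g},\qquad
\hat\expec\sum_{i=1}^{2d}(m_{\tau,i}-m_\tau)^2\leq\frac2{\bar g},\qquad
\hat\expec\,\ind_{k_\tau\neq2d}\leq\frac{8d^2}{\bar g}.
\]
\end{theorem}

In words, before a typical toppling the energy of the site passes through the values $0,m_\tau,\ldots,2dm_\tau$, up to errors of order $1/N$. We do not prove that the unit $m_\tau$ tends to a constant in this generality.

\begin{proof}
By induction within an avalanche, a toppling site has energy below $2$, so $m_\tau\leq1$. Hence \eqref{first} gives $\expec|\mathcal T_1|\geq\bar g\,\expec U$. The total size of the additions not yet merged is bounded and stationary, so $\expec\sum_{\tau\in\mathcal T_1}D_\tau=\expec U$. This proves the first bound.

Let $\Phi$ be the sum of the squared sizes of all packets at rest or in transit. At integer times $\Phi$ is bounded and stationary. It changes only at topplings, and a toppling $\tau$ increases it by at most
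\[
2dm_\tau^2-\sum_{i=1}^{2d}m_{\tau,i}^2=2m_\tau D_\tau-\sum_{i=1}^{2d}(m_{\tau,i}-m_\tau)^2 .
\]
Therefore $\expec\sum_{\tau\in\mathcal T_1}\sum_i(m_{\tau,i}-m_\tau)^2\leq2\,\expec U$, which gives the second bound. If $k_\tau<2d$, then the term with $i=2d$ equals $m_\tau^2\geq(2d)^{-2}$. So the third bound follows from the second.
\end{proof}

\end{document}
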